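\documentclass{amsart}

\usepackage{amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ot}{\otimes}
\newcommand{\id}{\operatorname{id}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
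\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\sExt}{\mathcal{E}xt}

\begin{document}
\title[Semiorthogonal Decompositions of Full Support]{Holomorphic Forms and
Semiorthogonal Decompositions of Full Support}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  If a smooth projective $n$-fold has a nonzero holomorphic $n$-form, then by a
  criterion of Kawatani and Okawa only one component of any semiorthogonal
  decomposition of its derived category has full support. We prove that a
  nonzero $(n-1)$-form has the same effect, unless the decomposition is
  generically the standard one of a conic bundle. As a consequence, we classify
  up to birational equivalence all threefolds that admit a decomposition with
  two components of full support. We also obtain new indecomposability criteria
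  in every dimension, and a version for Deligne-Mumford stacks.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

\subsection{Kawatani-Okawa Criterion}

Let $X$ be a smooth projective complex variety of dimension $n$. The
Bondal-Orlov criterion \cite{BO,Br}, extended to Deligne-Mumford stacks by Lim
and Polishchuk \cite{LP}, decides whether a given functor to $\DD(X)$ is fully
faithful, and so whether it produces a semiorthogonal decomposition
$\DD(X)=\langle\cA,\cB\rangle$. The underlying question is which decompositions
exist, and whether they come from the geometry of $X$.

We say that a component has {\it full support} if it contains an object whose
support is $X$. We call $X$ {\it generically decomposable} if there is a
decomposition $\DD(X)=\langle\cA,\cB\rangle$ in which both components have full
support. This excludes the decompositions produced by blow-ups and flips. The
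standard examples come from fibrations whose general fiber $F$ has positive
dimension and is {\it $\OO$-acyclic}, i.e., $H^i(F,\OO_F)=0$ for $i>0$. The
basic obstruction is the following, \cite[Thm.\ 1.2]{KO}.

\begin{theorem}[Kawatani-Okawa]\label{thm:ko}
  If $\DD(X)=\langle\cA,\cB\rangle$, then one of $\cA$, $\cB$ is supported in
  the base locus of $|\omega_X|$. In particular, if $H^0(X,\Omega^n_X)\neq 0$,
  then $X$ is not generically decomposable.
\end{theorem}

There are versions of this theorem for the paracanonical system \cite{Lin,Ca},
for morphisms and singular schemes \cite{Ok2,LS}, and for stacks (see e.g.,
\cite{CN}). Pirozhkov proved that every decomposition is linear over the
Albanese variety \cite{P2}, and found related constraints on supports
\cite{P3}. Okawa has asked to what extent all decompositions are explained by
birational geometry, and has answered this for curves \cite{Ok1} and for minimal
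irregular surfaces \cite{Ok2}. The obstructions to generic decomposability in
these works come from forms of degree $n$ or $1$. They give nothing, for
instance, for a threefold with $p_g=q=0$ and $h^{2,0}\neq 0$.

In this paper we determine what a form of degree $n-1$ implies.

\begin{theorem}\label{thm:main}
  Let $X$ be a smooth projective variety of dimension $n\ge 1$ with
  $H^0(X,\Omega^{n-1}_X)\neq 0$, and let $\DD(X)=\langle\cA,\cB\rangle$. Then
  exactly one of the following holds.
  \begin{enumerate}[(i)]
    \item One of $\cA$, $\cB$ is supported on a proper closed subset of $X$.
    \item There are a dense open subset $U\subset X$, a smooth projective
      morphism $f\colon U\to Y$ with fibers $\PP^1$, and an integer $k$, such
      that
      \[
        \OO_C(k-1)\in\cA\quad\text{and}\quad\OO_C(k)\in\cB
      \]
      for every fiber $C$ of $f$.
  \end{enumerate}
  In particular, if $X$ is not uniruled, then it is not generically
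  decomposable.
\end{theorem}

Nothing is assumed about the components. They need not be derived categories of
varieties, and a priori they could be phantoms. Theorem \ref{thm:main} leads to
a structure theorem with no hypothesis on forms. By a {\it fibration} of $X$ we
mean a smooth projective morphism with connected fibers from a dense open subset
of $X$ to a smooth variety, which may be a point.

\begin{theorem}\label{thm:fibration}
  If $X$ is generically decomposable, then it has a fibration whose fibers $F$
  have dimension $d\geq 1$ and satisfy
  \[
    H^p(F,\OO_F)=0\quad\text{for all positive }p\in\{1,\,d-1,\,d\}.
  \]
\end{theorem}

For $d\le 3$ the fibers are $\OO$-acyclic, so in dimension three the standard
construction accounts for all examples.

\begin{theorem}\label{thm:threefolds}
  A smooth projective threefold $X$ is birational to a generically decomposable
  one if and only if at least one of the following holds:
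  \begin{itemize}
    \item $X$ is uniruled;
    \item $X$ has a fibration whose fibers are surfaces with $p_g=q=0$;
    \item $H^i(X,\OO_X)=0$ for all $i>0$.
  \end{itemize}
\end{theorem}

The forms also control the components that do not have full support. Since
$\Omega^{n-1}_X\simeq T_X\ot\omega_X$, an $(n-1)$-form $\eta$ determines a local
vector field up to a unit. We call a closed subset {\it $\eta$-invariant} if
these vector fields preserve its ideal.

\begin{theorem}\label{thm:support}
  Let $Z\neq X$ be the support of an admissible subcategory of $\DD(X)$, and let
  $\eta\in H^0(X,\Omega^{n-1}_X)$. Then $Z$ is $\eta$-invariant, and every
  nonempty $\eta$-invariant closed subset of $Z$ contains a zero of $\eta$.

  Consequently, $\DD(X)$ has no nontrivial semiorthogonal decomposition if
  \begin{itemize}
    \item $n\ge 2$ and $\Omega^{n-1}_X$ is globally generated; or
    \item $X$ is not uniruled and has an $(n-1)$-form without zeros.
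  \end{itemize}
\end{theorem}

\begin{remark}
  The degree $n-1$ in Theorem \ref{thm:main} cannot be lowered. The product of
  an Enriques surface and an abelian variety has a nowhere vanishing
  $(n-2)$-form and is generically decomposable, but it is not uniruled. The
  classification is complete only up to dimension three, since we prove nothing
  about $H^p(F,\OO_F)$ for $2\le p\le d-2$. For fourfolds, the one case that
  Theorem \ref{thm:fibration} leaves open is $h^{1,0}=h^{3,0}=h^{4,0}=0$,
  $h^{2,0}\neq 0$.
\end{remark}

\subsection{Outline of the paper}

As in the Bondal-Orlov criterion, we test everything on skyscraper sheaves.
Section \ref{sec:prelims} contains the background and a lemma that produces a
rational curve from a tangent vector killed by both projections of a point. The
main idea is in Section \ref{sec:hochschild}. The Hochschild homology group
$HH_{n-1}(X)$ is an extension of $H^0(\Omega_X^{n-1})$ by $H^1(\omega_X)$, and
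these two spaces have the same dimension. A nonzero class in $H^1(\omega_X)$
acts nontrivially on every complex of full support, even one of rank zero. A
dimension count then shows that two components of full support must split
$HH_{n-1}(X)$ exactly in half. We prove Theorem \ref{thm:main} in Section
\ref{sec:main}, deduce the other theorems in Section \ref{sec:applications}, and
treat stacks in Section \ref{sec:stacks}.

The additivity of Hochschild homology is due to Kuznetsov \cite{Ku1}. The top
group $HH_n(X)$ was used in connection with Theorem \ref{thm:ko} in
\cite[Sec.\ 5]{P1}, \cite{Lin2} and \cite{Ok2}.

\bigskip

\noindent
{\it Conventions}.
We work over $\CC$. Unless stated otherwise, $X$ is a smooth connected
projective variety of dimension $n\ge 1$, and $\omega=\omega_X$. Points are
closed, functors are derived, and $\DD(X)$ is the bounded derived category of
coherent sheaves. In $\langle\cA,\cB\rangle$ we have $\Hom(\cB,\cA)=0$.

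\section{Preliminaries on Semiorthogonal Decompositions}
\label{sec:prelims}

Throughout this section we fix a decomposition $\DD(X)=\langle\cA,\cB\rangle$.
Since $X$ is smooth and projective, both components are admissible.

\subsection{Points}

The support of a component is the union of the supports of its objects. The
projection of a classical generator of $\DD(X)$ generates the component. Hence
the support is closed, and it is the support of a single object.

For $x\in X$ we write the projection triangle of the skyscraper sheaf as
\begin{equation}\label{eq:point}
  B_x\xrightarrow{\beta}\OO_x\xrightarrow{\alpha}A_x\xrightarrow{\delta}B_x[1],
  \qquad A_x\in\cA,\quad B_x\in\cB .
\end{equation}
We have $B_x=0$ if and only if $\OO_x\in\cB^\perp$, i.e., $x\notin\supp\cB$.
Similarly, $A_x=0$ if and only if $x\notin\supp\cA$.

\subsection{Projection kernels}

For $K\in\DD(X\times X)$ put $\Phi_K(E)=p_{2*}(p_1^*E\ot K)$, and abbreviate
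$K\ot p_2^*\omega$ to $K\omega$. By \cite[Thm.\ 7.1]{Ku2} and its proof, there
is an exact triangle
\[
  \Gamma_\cB\to\OO_\Delta\to\Gamma_\cA
\]
in $\DD(X\times X)$ which induces the projection triangle of every object. The
next lemma is the vanishing behind the additivity theorem of \cite{Ku1}. We give
the short proof.

\begin{lemma}\label{lem:vanishing}
  One has $\Ext^*(\Gamma_\cA,\Gamma_\cB\omega)=0$ and
  $\Ext^*(\Gamma_\cB,\Gamma_\cA\omega)=0$.
\end{lemma}

\begin{proof}
  The fiber of $p_{1*}\sHom(\Gamma_\cA,\Gamma_\cB\omega)$ at $x$ is
  $\RHom(A_x,B_x\ot\omega)$. This is Serre dual to a shift of
  $\RHom(B_x,A_x)=0$, which gives the first assertion.

  For the second, write $K^y=K|_{X\times y}$, so that
  $R\Gamma(E\ot K^y)=\Phi_K(E)|_y$. Set $E=(\Gamma_\cB^y)^\vee$. For every
  $A\in\cA$ we have $\RHom(E,A)=\Phi_{\Gamma_\cB}(A)|_y=0$, so $E\in\cB$. The
  fiber of $p_{2*}\sHom(\Gamma_\cB,\Gamma_\cA\omega)$ at $y$ is therefore
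  isomorphic to
  \[
    R\Gamma(E\ot\Gamma_\cA^y)=\Phi_{\Gamma_\cA}(E)|_y=0. \qedhere
  \]
\end{proof}

\subsection{Rational curves}

We identify $T_xX$ with $\Ext^1(\OO_x,\OO_x)$. Varying the connecting map
$\delta$ in \eqref{eq:point} gives rational families of points. This idea also
appears in the unirationality criterion of Lin and Zhang \cite{LZ}. We need an
infinitesimal version.

\begin{lemma}\label{lem:curve}
  Suppose that a nonzero $v\in\Ext^1(\OO_x,\OO_x)$ satisfies $v\circ\beta=0$ and
  $\alpha[1]\circ v=0$. Then there is a rational curve in $X$ through $x$.
\end{lemma}

\begin{proof}
  By the first condition, $v=u\circ\alpha$ for some $u\colon A_x\to\OO_x[1]$.
  Since $\Ext^*(B_x,A_x)=0$, composition with $\alpha$ is an isomorphism from
  $\Ext^1(A_x,A_x)$ to $\Ext^1(\OO_x,A_x)$. So the second condition gives
  $\alpha[1]\circ u=0$, and $u$ lifts to a map $\epsilon\colon A_x\to B_x[1]$.
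  Thus,
  \[
    v=\beta[1]\circ\epsilon\circ\alpha .
  \]

  Let $t$ be the coordinate on $\mathbb{A}^1$, and define
  $\KK\in\DD(X\times\mathbb{A}^1)$ by the triangle
  \[
    \KK\to A_x\boxtimes\OO\xrightarrow{\delta+t\epsilon}B_x[1]\boxtimes\OO .
  \]
  Its derived fiber at $t=0$ is $\OO_x$. Hence the sheaves $\cH^i(\KK)$ with
  $i\neq0$ are supported away from $X\times0$, and $\cH^0(\KK)$ has no
  $t$-torsion. As $X$ is proper, $\KK$ is a flat family of sheaves of length one
  over an open neighborhood $V$ of $0$. Such a family is a line bundle on the
  graph of a morphism $\phi\colon V\to X$, and $\phi(0)=x$. It suffices to show
  that $\phi$ is not constant.

  If $\phi$ is constant, then $\KK|_{X\times V}\simeq\OO_x\boxtimes\OO_V$. The
  first arrow of the triangle becomes an element
  $\alpha(t)\in\Hom(\OO_x,A_x)\ot\OO(V)$ with
  $(\delta+t\epsilon)\circ\alpha(t)=0$. After rescaling we have
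  $\alpha(0)=\alpha$. Differentiating at $t=0$ gives
  $\epsilon\circ\alpha=-\delta\circ\alpha'(0)$. Since $\beta[1]\circ\delta=0$,
  we get $v=0$, a contradiction.
\end{proof}

\subsection{Classes of degree one}

The following observation does not require the complex to have nonzero rank. It
is special to degree one.

\begin{lemma}\label{lem:trace}
  Let $M$ be a line bundle on a smooth projective variety $W$, let
  $\gamma\in H^1(W,M)$, and let $E\in\DD(W)$ have support $W$. If
  $\id_E\ot\gamma\colon E\to E\ot M[1]$ is zero, then $\gamma=0$.
\end{lemma}

\begin{proof}
  Let $0\to M\to\mathcal{V}\to\OO_W\to0$ represent $\gamma$. By assumption
  $E\ot\mathcal{V}\to E$ has a section. Since $\mathcal{V}$ is locally free, the
  same holds for every cohomology sheaf $F$ of $E$, i.e., $\id_F\ot\gamma=0$.
  Some $F$ has rank $r>0$, and the trace of $\id_F\ot\gamma$ is $r\gamma$.
\end{proof}

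\section{Hochschild classes and twisted vector fields}
\label{sec:hochschild}

\subsection{Symbols}\label{sec:symbols}

Put $\omega_\Delta=\Delta_*\omega$ and
\[
  \HH=\Ext^1_{X\times X}(\OO_\Delta,\omega_\Delta).
\]
This is the group $HH_{n-1}(X)$. A class $\xi\in\HH$ is represented by an
extension of sheaves
\[
  0\to\omega_\Delta\to\EE_\xi\to\OO_\Delta\to0 .
\]
Let $e$ be a local lift of $1$ to $\EE_\xi$. Then $g\mapsto(p_1^*g-p_2^*g)e$ is
a derivation $\OO_X\to\omega$ that does not depend on $e$. So there is a unique
global $(n-1)$-form $\eta$ with
\begin{equation}\label{eq:symbol}
  (p_1^*g-p_2^*g)\,e=dg\wedge\eta .
\end{equation}
We call $\eta$ the {\it symbol} of $\xi$. It vanishes exactly when $\EE_\xi$ is
an $\OO_\Delta$-module. Every form $\eta$ is a symbol: let $j(\eta)\in\HH$ be
the pushout of the first-order neighborhood of the diagonal along
$\wedge\eta\colon\Omega^1_X\to\omega$. Thus, we have an exact sequence
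\begin{equation}\label{eq:sequence}
  0\to H^1(X,\omega)\to\HH\to H^0(X,\Omega^{n-1}_X)\to0 .
\end{equation}
By Serre duality and Hodge symmetry, $h^1(\omega)=h^{n-1}(\OO_X)=h^{n-1,0}$.
Hence
\begin{equation}\label{eq:dimension}
  \dim\HH=2h^{n-1,0}(X).
\end{equation}

For $E\in\DD(X)$ the extension $\EE_\xi$ gives a functorial triangle
\[
  E\ot\omega\to\Phi_{\EE_\xi}(E)\to E\xrightarrow{\xi_E}E\ot\omega[1].
\]
We say that $\xi$ {\it kills} $E$ if $\xi_E=0$. For $\xi\in H^1(X,\omega)$ we
have $\xi_E=\id_E\ot\xi$.

\begin{lemma}\label{lem:symbol}
  Let $\xi\in\HH$ have symbol $\eta$.
  \begin{enumerate}[(i)]
    \item If $\xi$ kills $E$, then it kills every cohomology sheaf of $E$.
    \item If $\xi$ kills a sheaf $F$, then locally there is a $\CC$-linear map
      $\nabla\colon F\to F\ot\omega$ with
      $\nabla(gm)=g\nabla(m)+m\ot(dg\wedge\eta)$.
    \item The class
      $\xi_{\OO_x}\in\Ext^1(\OO_x,\OO_x\ot\omega)=T_xX\ot\omega|_x$ equals
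      $\eta(x)$ up to sign.
  \end{enumerate}
\end{lemma}

\begin{proof}
  (i) The triangle shows that $\Phi_{\EE_\xi}$ takes sheaves to sheaves, so it
  commutes with taking cohomology sheaves. A section of
  $\Phi_{\EE_\xi}(E)\to E$ therefore induces a section of
  $\Phi_{\EE_\xi}(\cH^iE)\to\cH^iE$.

  (ii) The sheaf $\Phi_{\EE_\xi}(F)$ is $F\ot\EE_\xi$, where the tensor product
  is taken through $p_1$ and the module structure through $p_2$. If $s$ is a
  section of $\Phi_{\EE_\xi}(F)\to F$, put $\nabla(m)=m\ot e-s(m)$ and use
  \eqref{eq:symbol}.

  (iii) By \eqref{eq:symbol}, a function $g$ vanishing at $x$ sends the element
  $1\ot e$ of the length two module $\Phi_{\EE_\xi}(\OO_x)$ to
  $-(dg\wedge\eta)(x)$.
\end{proof}

\subsection{Hochschild classes and decompositions}

Let $\DD(X)=\langle\cA,\cB\rangle$. For a subcategory $\cC$, denote by
$N(\cC)\subset\HH$ the subspace of classes that kill every object of $\cC$. By
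Lemma \ref{lem:trace},
\begin{equation}\label{eq:transverse}
  N(\cC)\cap H^1(X,\omega)=0\quad\text{if $\cC$ has full support.}
\end{equation}

\begin{lemma}\label{lem:sum}
  Every $\xi\in\HH$ can be written as $\xi'+\xi''$, where $\xi'$ factors through
  $\Gamma_\cA$ and $\xi''$ factors through $\Gamma_\cB\omega[1]$. In particular,
  $\xi'\in N(\cB)$ and $\xi''\in N(\cA)$.
\end{lemma}

\begin{proof}
  Consider the composition
  $\OO_\Delta\xrightarrow{\xi}\omega_\Delta[1]\to\Gamma_\cA\omega[1]$. By the
  second vanishing in Lemma \ref{lem:vanishing}, it factors through a map
  $\Gamma_\cA\to\Gamma_\cA\omega[1]$. By the first vanishing, this map lifts to
  $\Gamma_\cA\to\omega_\Delta[1]$. Let $\xi'$ be the composition of the lift
  with $\OO_\Delta\to\Gamma_\cA$. Then $\xi''=\xi-\xi'$ maps to zero in
  $\Hom(\OO_\Delta,\Gamma_\cA\omega[1])$, so it factors through
  $\Gamma_\cB\omega[1]$. The last assertion holds because $\Phi_{\Gamma_\cA}$
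  vanishes on $\cB$ and $\Phi_{\Gamma_\cB}$ vanishes on $\cA$.
\end{proof}

\begin{proposition}\label{prop:half}
  Suppose that $\cA$ and $\cB$ have full support. Then for every nonzero
  $(n-1)$-form $\eta$ there are classes $\xi_\cA\in N(\cA)$ and
  $\xi_\cB\in N(\cB)$, both with symbol $\eta$. Their difference is a nonzero
  element of $H^1(X,\omega)$.
\end{proposition}

\begin{proof}
  By \eqref{eq:sequence} and \eqref{eq:transverse}, the symbol map is injective
  on $N(\cA)$ and on $N(\cB)$. So each has dimension at most $h^{n-1,0}$. By
  Lemma \ref{lem:sum} their sum is $\HH$, which has dimension $2h^{n-1,0}$ by
  \eqref{eq:dimension}. Hence $\HH=N(\cA)\oplus N(\cB)$, and each summand maps
  isomorphically onto $H^0(X,\Omega_X^{n-1})$. The classes $\xi_\cA$ and
  $\xi_\cB$ are distinct because they are nonzero and the sum is direct.
\end{proof}

\begin{proposition}\label{prop:torsion}
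  If $\supp\cB\neq X$, then $N(\cB)=\HH$.
\end{proposition}

\begin{proof}
  Write $\xi=\xi'+\xi''$ as in Lemma \ref{lem:sum}. The kernel $\Gamma_\cB$ is
  supported in $X\times\supp\cB$. So the symbol of $\xi''$ vanishes outside
  $\supp\cB$, and hence everywhere. Since $X=\supp\cA\cup\supp\cB$, the
  component $\cA$ has full support. Now \eqref{eq:transverse} gives $\xi''=0$.
\end{proof}

\subsection{Hochschild classes and conic bundles}

Let $f\colon U\to Y$ be a fibration of $X$ with fibers $\PP^1$. Let $\eta$ be an
$(n-1)$-form on $X$ whose restriction to $U$ is the pullback of a nowhere
vanishing top form on $Y$. Then $\wedge\eta$ identifies $\Omega^1_{U/Y}$ with
$\omega|_U$. Fix a fiber $C$, with ideal sheaf $I$.

\begin{lemma}\label{lem:fiber}
  Let $\xi\in\HH$ have symbol $\eta$.
  \begin{enumerate}[(i)]
    \item There is at most one integer $k$ such that $\xi$ kills $\OO_C(k)$.
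    \item If $\xi$ kills a coherent sheaf $F$ on $X$, then each $I^jF/I^{j+1}F$
      is a direct sum of copies of this $\OO_C(k)$. It is zero if there is no
      such $k$.
    \item If $\gamma\in H^1(X,\omega)$ has nonzero image in $H^1(C,\omega|_C)$,
      then no $\OO_C(k)$ is killed by both $\xi$ and $\xi+\gamma$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  By \eqref{eq:symbol}, a function pulled back from an open subset of $Y$ acts
  on $\EE_\xi$ in the same way through $p_1$ and through $p_2$. So over $U$ the
  exact functor $\Phi_{\EE_\xi}$ is $\OO_Y$-linear. In particular,
  $\Phi_{\EE_\xi}(\OO_C(k))$ is an $\OO_C$-module, and $\xi_{\OO_C(k)}$ lies in
  the subspace
  \[
    H^1(C,\omega|_C)\subset\Ext^1_X(\OO_C(k),\OO_C(k)\ot\omega).
  \]
  Write $\xi=j(\eta)+\gamma_0$ with $\gamma_0\in H^1(X,\omega)$. Over $U$, the
  sheaf $\EE_{j(\eta)}$ is the first-order neighborhood of the diagonal in
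  $U\times_YU$. So $j(\eta)$ acts on $\OO_C(k)$ by its Atiyah class on $C$, and
  in $H^1(C,\Omega^1_C)$ we have
  \[
    \xi_{\OO_C(k)}=\pm k\cdot c_1(\OO_C(1))+\gamma_0|_C ,
  \]
  with a sign independent of $k$. This proves (i) and (iii).

  For (ii), note that near $C$ the ideal $I^j$ is generated by functions from
  $Y$. By exactness and linearity,
  $\Phi_{\EE_\xi}(I^jF)=I^j\Phi_{\EE_\xi}(F)$. A section of
  $\Phi_{\EE_\xi}(F)\to F$ preserves the $I$-adic filtrations, so $\xi$ kills
  $G=I^jF/I^{j+1}F$. By Lemma \ref{lem:symbol}(ii), the coherent $\OO_C$-module
  $G$ locally admits a connection, so it is locally free. Hence $G$ is a direct
  sum of line bundles on $C\simeq\PP^1$, and $\xi$ kills each summand.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}
\label{sec:main}

In case (ii) the supports of both components contain $U$, so the two cases
exclude each other. Assume from now on that $\cA$ and $\cB$ have full support.
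Fix a nonzero $(n-1)$-form $\eta$. Let $\xi_\cA$ and $\xi_\cB$ be the classes of
Proposition \ref{prop:half}, and put
$\gamma=\xi_\cA-\xi_\cB\in H^1(X,\omega)$.

\subsection{$X$ is uniruled}\label{sec:uniruled}

Let $x$ be a point with $\eta(x)\neq0$, and let $v\in T_xX$ span the line
determined by $\eta(x)$. By Lemma \ref{lem:symbol}(iii), both $\xi_\cA$ and
$\xi_\cB$ act on $\OO_x$ by a nonzero multiple of $v$, once we trivialize
$\omega$ near $x$. Since $\xi_\cB$ kills $B_x$, naturality with respect to
$\beta$ gives $v\circ\beta=0$. Since $\xi_\cA$ kills $A_x$, naturality with
respect to $\alpha$ gives
\[
  (\alpha\ot\id_\omega)[1]\circ(\xi_\cA)_{\OO_x}=0 .
\]
Tensoring with $\omega^{-1}$ acts trivially on $\Ext^1(\OO_x,\OO_x)$, so
$\alpha[1]\circ v=0$. By Lemma \ref{lem:curve}, there is a rational curve
through $x$. This holds on a dense open subset, so $X$ is uniruled.

\subsection{Construction of the conic bundle}

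Let $f\colon U\to Y$ be the maximal rationally connected fibration
\cite[IV.5]{Ko2}. After shrinking $Y$ it is a fibration in our sense, and its
fibers are rationally connected of positive dimension. For a fiber $F$ with
(trivial) conormal bundle $N^\vee$, the bundle $\Omega_X^{n-1}|_F$ has a
filtration with quotients $\Omega^i_F\ot\bigwedge^{n-1-i}N^\vee$. These have no
sections for $i>0$. Hence every $(n-1)$-form on $X$ is pulled back from $Y$. As
$\eta\neq0$, we get $\dim Y=n-1$, and the fibers are $\PP^1$.

Let $L$ be an ample line bundle. By the hard Lefschetz theorem,
$\gamma=c_1(L)\wedge\eta'$ for some $(n-1)$-form $\eta'$, and $\eta'\neq0$
because $\gamma\neq0$. Shrink $Y$ so that $\eta$ and $\eta'$ have no zeros on
$U$. For a fiber $C$, the class $\gamma|_C$ is the image of $c_1(L|_C)$ under
the isomorphism $\wedge\eta'\colon\Omega^1_C\to\omega|_C$. Thus,
\begin{equation}\label{eq:gamma}
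  \gamma|_C\neq0\quad\text{for every fiber }C .
\end{equation}

\subsection{The projections of a point are supported on its fiber}

Let $x$ lie on a fiber $C$, and let $C'$ be another fiber. By Lemma
\ref{lem:symbol}(i), $\xi_\cA$ kills $\cH^i(A_x)$ and $\xi_\cB$ kills
$\cH^{i+1}(B_x)$. By \eqref{eq:point}, these two sheaves are isomorphic near
$C'$. It follows from \eqref{eq:gamma} and Lemma \ref{lem:fiber}(ii),(iii) that
their non-derived restrictions to $C'$ vanish. Hence $\supp B_x\cap U\subset C$.

Since $C$ is closed in $X$, we can write $B_x=B'\oplus B''$ with $B'$ supported
on $C$ and $B''$ supported outside $U$. Then $B''\in\cB$, so
\[
  \Hom(B'',B_x)=\Hom(B'',\OO_x)=0 ,
\]
and $B''=0$. Therefore $B_x$ and $A_x$ are supported on $C$.

\subsection{Identification of the projections}

Both $A_x$ and $B_x$ are nonzero, because the components have full support. By
Lemma \ref{lem:fiber}(ii), there are integers $k$ and $l$ with the following
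property: every cohomology sheaf of $B_x$ is a finite iterated extension of
copies of $\OO_C(k)$, and every cohomology sheaf of $A_x$ is a finite iterated
extension of copies of $\OO_C(l)$.

We claim that $l=k-1$. If $\cH^a(E)$ is the highest nonzero cohomology sheaf of
a complex $E$, and $\cH^b(E')$ is the lowest one of $E'$, then
\[
  \Hom(E,E'[b-a])=\Hom(\cH^aE,\cH^bE').
\]
Suppose $l\geq k$, and take $E=B_x$, $E'=A_x$. Then $\cH^aE$ surjects onto
$\OO_C(k)$ and $\cH^bE'$ contains $\OO_C(l)$. So the right-hand side is nonzero,
contrary to semiorthogonality. Suppose $l\leq k-2$, and take $E=A_x$,
$E'=B_x\ot\omega$. Since $\omega|_C\simeq\OO_C(-2)$, the right-hand side is
again nonzero. By Serre duality this also contradicts semiorthogonality. The
claim follows.

The normal bundle of $C$ is trivial and $H^*(C,\OO_C(-1))=0$. Hence
\[
  \Ext^*_X(\OO_C(k),\OO_C(k-1))=0 .
\]
So the triangulated subcategories generated by $\OO_C(k-1)$ and by $\OO_C(k)$
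form a semiorthogonal pair. Both \eqref{eq:point} and the triangle
\[
  \OO_C(k)\to\OO_x\to\OO_C(k-1)[1]
\]
decompose $\OO_x$ with respect to this pair. Such a decomposition is unique, so
\[
  B_x\simeq\OO_C(k),\qquad A_x\simeq\OO_C(k-1)[1].
\]

It remains to make $k$ independent of $C$. Let $F$ be a cohomology sheaf of
positive rank $r$ of some object of $\cB$, and shrink $Y$ so that $F|_U$ is flat
over $Y$. The class $\xi_\cB$ kills $F$, so $F|_C\simeq\OO_C(k)^{\oplus r}$ by
Lemma \ref{lem:fiber}(ii). By flatness $k$ is constant. This completes the
proof. \qed

\begin{remark}
  In case (ii), orthogonality to $\OO_C(k-1)$ shows that objects of $\cB$
  restrict on $C$ to sums of shifts of $\OO_C(k)$. Likewise, objects of $\cA$
  restrict to sums of shifts of $\OO_C(k-1)$. Apply this to the two groupings of
  a decomposition $\langle\cA_1,\cA_2,\cA_3\rangle$. It follows that if
  $h^{n-1,0}\neq0$, then at most two components of any semiorthogonal
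  decomposition have full support.
\end{remark}

\section{Applications}
\label{sec:applications}

\subsection{Proof of Theorem \ref{thm:fibration}}

We use the following theorem of Pirozhkov \cite{P2}; see also the introduction
of \cite{Ok2}. If $\phi\colon W\to T$ is a morphism from a smooth projective
variety to an abelian variety, and $\DD(W)=\langle\cA,\cB\rangle$, then
\begin{equation}\label{eq:linear}
  \phi_*\sHom(B,A)=0\quad\text{for all }A\in\cA,\ B\in\cB .
\end{equation}

If $X$ is uniruled, then its maximal rationally connected fibration has the
required property. So assume that it is not. Call a fibration $f\colon U\to Y$
of $X$ {\it good} if the points $y$ with generically decomposable fiber $U_y$
are Zariski dense in $Y$. The map to a point is good. Choose a good fibration
with $\dim Y$ maximal. Its fibers have dimension $d\geq1$, since a point is not
generically decomposable. They all have the same Hodge numbers, so we can
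compute these on a generically decomposable fiber.

By Theorem \ref{thm:ko}, $h^{d,0}=0$. No fiber is uniruled, because
uniruledness is invariant under smooth deformation \cite[IV.1.10]{Ko2} and $X$
is not uniruled. So Theorem \ref{thm:main} gives $d\ge2$ and $h^{d-1,0}=0$. By
Hodge symmetry, it remains to show that $h^{1,0}=0$.

Suppose not. Then the generic fiber of $f$ has a nonconstant morphism to its
Albanese torsor. After shrinking $Y$, this extends to a $Y$-morphism
$\phi\colon U\to T$, where $T$ is a torsor under an abelian scheme over $Y$. Let
\[
  U\xrightarrow{g}Y'\to T
\]
be the Stein factorization of $\phi$. Then $\dim Y'>\dim Y$. Choose a dense open
subset $Y''\subset Y'$ which is smooth over $Y$ and over which $g$ is smooth. We
will show that $g^{-1}(Y'')\to Y''$ is good, contradicting maximality.

Let $\DD(U_y)=\langle\cA,\cB\rangle$ with both components of full support, let
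$z\in Y''$ lie over $y$, and put $F=g^{-1}(z)$. Such points $z$ are dense,
because $Y''\to Y$ is open. Since $Y'_y\to T_y$ is finite, \eqref{eq:linear}
gives $g_{y*}\sHom(B,A)=0$ for all $A\in\cA$ and $B\in\cB$. As $g_y$ is flat
near $F$, base change gives
\[
  \Ext^*_F(B|_F,A|_F)=0 .
\]
The restrictions of objects of $\DD(U_y)$ classically generate $\DD(F)$, since
they include all powers of an ample line bundle. So the thick subcategories
generated by $\cA|_F$ and $\cB|_F$ form a semiorthogonal decomposition of
$\DD(F)$; cf.\ \cite[Prop.\ 5.1]{Ku2}. The restriction of a complex of full
support has full support. Hence $F$ is generically decomposable. \qed

\subsection{Proof of Theorem \ref{thm:threefolds}}

Suppose that $X$ is birational to a generically decomposable $X'$. Theorem
\ref{thm:fibration} gives a fibration of $X'$ with $\OO$-acyclic fibers of
dimension $d\in\{1,2,3\}$. If $d=1$, then $X$ is uniruled. If $d=3$, then $X$ is
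$\OO$-acyclic. Let $d=2$, and let $\bar Y$ be the smooth completion of the base.
If $\bar Y$ has positive genus, then $X\dashrightarrow\bar Y$ is a morphism,
and its general fiber has $p_g=q=0$. If $\bar Y=\PP^1$, then $X$ is
$\OO$-acyclic by the following theorem of Koll\'ar \cite[Thm.\ 7.1]{Ko1},
applied to a resolution of this map. If $f\colon W\to Y$ is a surjective
morphism of smooth projective varieties whose general fiber is connected and
$\OO$-acyclic, then $f_*\OO_W\simeq\OO_Y$ in $\DD(Y)$.

Conversely, in each of the three cases some smooth projective model $W$ of $X$
has such a morphism $f\colon W\to Y$ with $\dim Y<3$. In the uniruled case we
take a model of the maximal rationally connected fibration. By Koll\'ar's
theorem $f^*$ is fully faithful, so $\DD(W)=\langle\cA,f^*\DD(Y)\rangle$. The
second component contains $\OO_W$. It contains no skyscraper sheaf, because the
supports of its objects are unions of fibers. Hence $A_x\neq0$ for all $x$, and
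$\cA$ has full support as well. \qed

\subsection{Proof of Theorem \ref{thm:support}}

We use two facts about derivations in characteristic zero \cite{Se}. A
derivation that preserves an ideal preserves its minimal primes. A derivation of
a variety preserves the ideal of the singular locus.

Let $\cB$ be admissible with support $Z\neq X$, and choose $E\in\cB$ with
support $Z$. By Proposition \ref{prop:torsion}, every class in $\HH$ kills $E$.
Apply Lemma \ref{lem:symbol}(i),(ii) to $j(\eta)$. If a local function $g$
annihilates a cohomology sheaf $F$ of $E$, then the Leibniz rule gives
$m\ot(dg\wedge\eta)=0$ for all local sections $m$ of $F$. So the local vector
fields of $\eta$ preserve the annihilator of $F$. It follows that $Z$ is
$\eta$-invariant.

For the second assertion we use the argument of Bott's vanishing theorem. It
suffices to consider a minimal nonempty $\eta$-invariant closed subset
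$W\subset Z$. By the two facts above, $W$ is irreducible and smooth. Suppose
that $\eta$ has no zero on $W$. Then $\wedge\eta$ induces a surjection
$\Omega^1_W\to\omega|_W$. So $d=\dim W\geq1$, and the kernel $K$ is a vector
bundle of rank $d-1$. For an ample $L$, the class
$\gamma=c_1(L)\wedge\eta\in H^1(X,\omega)$ kills $E$. Since $E|_W$ has support
$W$, Lemma \ref{lem:trace} gives $\gamma|_W=0$. This means that
$c_1(L|_W)\in H^1(W,\Omega^1_W)$ comes from $H^1(W,K)$. Then
$c_1(L|_W)^d=0$, because $\bigwedge^dK=0$. This contradicts ampleness.

Now let $\DD(X)=\langle\cA,\cB\rangle$ with both components nonzero. Suppose
that $n\ge2$ and $\Omega_X^{n-1}$ is globally generated. A closed subset that is
invariant under all $\eta$ is then invariant under all local vector fields, so
it is empty or equal to $X$. Thus both components have full support, and case
(ii) of Theorem \ref{thm:main} holds. But on a fiber $C$ the bundle
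$\Omega_X^{n-1}$ has degree $-2(n-1)<0$, a contradiction. Suppose instead that
$X$ has an $(n-1)$-form without zeros. Then again both components have full
support, so $X$ is uniruled by Theorem \ref{thm:main}. \qed

\medskip

In the following examples $p_g=q=0$, so the canonical system and the Albanese
map give no information.

\begin{example}
  Let $X$ be the blow-up of the singular points of $T/\{\pm1\}$, where $T$ is an
  abelian variety of odd dimension $n\geq3$. The $(n-1)$-forms of $T$ descend to
  $X$ and generate $\Omega^{n-1}_X$ outside the exceptional divisor, and $X$ is
  not uniruled. So in every semiorthogonal decomposition of $\DD(X)$, all
  components but one are supported on the exceptional divisor.
\end{example}

\begin{example}
  Let $G=\mathbb{Z}/5$ act freely on a smooth quintic threefold $Q$, and let
  $C\to\PP^1$ be a $G$-cover of genus at least two. The volume form of $Q$ is
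  invariant, so it gives a $3$-form without zeros on the fourfold
  $X=(Q\times C)/G$. Hence $\DD(X)$ is indecomposable.
\end{example}

\section{Deligne-Mumford stacks}
\label{sec:stacks}

Let $\XX$ be a connected smooth and proper Deligne-Mumford stack of dimension
$n$ with projective coarse moduli space. We assume that the stabilizers are
trivial outside a closed substack of codimension at least two. These are the
canonical stacks of projective varieties with quotient singularities. We refer
to \cite[Sec.\ 2]{LP} for Serre duality and Fourier-Mukai functors on $\XX$.

\begin{theorem}\label{thm:stacks}
  Suppose that $H^0(\XX,\Omega^{n-1}_\XX)\neq0$ and that
  $\DD(\XX)=\langle\cA,\cB\rangle$ with both components of full support. Then
  the coarse moduli space of $\XX$ is uniruled.
\end{theorem}

\begin{proof}
  We check the ingredients of Sec.\ \ref{sec:uniruled}, with
  $\OO_\Delta=\Delta_*\OO_\XX$.

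  The dg category $\DD(\XX)$ is smooth and proper \cite{BLS}. By
  \cite[Thm.\ 1.2]{BFN}, its dg endofunctors and their morphisms are given by
  kernels in $\DD(\XX\times\XX)$. This gives the triangle
  $\Gamma_\cB\to\OO_\Delta\to\Gamma_\cA$. The proofs of Lemmas
  \ref{lem:vanishing}, \ref{lem:trace} and \ref{lem:sum} use only base change,
  Serre duality and the trace. They apply unchanged, with fibers taken along
  morphisms $\Spec\CC\to\XX$.

  Next we verify \eqref{eq:sequence}. On an \'etale chart $[V/G]$, the pullback
  of $\OO_\Delta$ to $V\times V$ is the direct sum of the structure sheaves of
  the graphs of the elements of $G$. By our assumption on stabilizers, two
  distinct graphs meet in codimension at least two in each of them. So there are
  no local $\sExt^0$ or $\sExt^1$ between different summands, and
  \[
    \sExt^0(\OO_\Delta,\omega_\Delta)=\Delta_*\omega,\qquad
    \sExt^1(\OO_\Delta,\omega_\Delta)=\Delta_*(T_\XX\ot\omega).
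  \]
  The local-to-global spectral sequence gives \eqref{eq:sequence}, where
  surjectivity comes from the Atiyah class
  $\OO_\Delta\to\Delta_*\Omega^1_\XX[1]$. Hodge symmetry holds for projective
  orbifolds \cite[Sec.\ 1]{St}, so \eqref{eq:dimension} holds too. Hence
  Proposition \ref{prop:half} is valid for $\XX$.

  Finally, let $x$ be a point with trivial stabilizer at which some $(n-1)$-form
  does not vanish. Lemma \ref{lem:symbol}(iii) is local at $x$. In Lemma
  \ref{lem:curve}, the support of $\KK$ is proper over $\mathbb{A}^1$. So near
  $t=0$ it lies in the open part of $\XX$ that is a variety, and the proof
  applies. As in Sec.\ \ref{sec:uniruled}, we get a rational curve through $x$
  in the coarse moduli space.
\end{proof}

\begin{thebibliography}{BFN}

\bibitem[BFN]{BFN} D. Ben-Zvi, J. Francis, D. Nadler, \emph{Integral transforms
and Drinfeld centers in derived algebraic geometry}, J. Amer. Math. Soc. 23
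(2010), 909--966.

\bibitem[BLS]{BLS} D. Bergh, V. Lunts, O. Schn\"urer, \emph{Geometricity for
derived categories of algebraic stacks}, Selecta Math. 22 (2016), 2535--2568.

\bibitem[BO]{BO} A. Bondal, D. Orlov, \emph{Semiorthogonal decomposition for
algebraic varieties}, arXiv:alg-geom/9506012.

\bibitem[Br]{Br} T. Bridgeland, \emph{Equivalences of triangulated categories
and Fourier-Mukai transforms}, Bull. London Math. Soc. 31 (1999), 25--34.

\bibitem[Ca]{Ca} F. Caucci, \emph{Paracanonical base locus, Albanese morphism,
and semi-orthogonal indecomposability of derived categories}, arXiv:2110.06795.

\bibitem[CN]{CN} J. A. Chen, P. N\'u\~nez, \emph{Derived categories of
threefolds near the Noether line}, arXiv:2610.29912.

\bibitem[KO]{KO} K. Kawatani, S. Okawa, \emph{Nonexistence of semiorthogonal
decompositions and sections of the canonical bundle}, arXiv:1508.00682.

\bibitem[Ko1]{Ko1} J. Koll\'ar, \emph{Higher direct images of dualizing sheaves
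I}, Ann. of Math. 123 (1986), 11--42.

\bibitem[Ko2]{Ko2} J. Koll\'ar, \emph{Rational curves on algebraic varieties},
Springer, 1996.

\bibitem[Ku1]{Ku1} A. Kuznetsov, \emph{Hochschild homology and semiorthogonal
decompositions}, arXiv:0904.4330.

\bibitem[Ku2]{Ku2} A. Kuznetsov, \emph{Base change for semiorthogonal
decompositions}, Compos. Math. 147 (2011), 852--876.

\bibitem[LP]{LP} B. Lim, A. Polishchuk, \emph{Bondal-Orlov fully faithfulness
criterion for Deligne-Mumford stacks}, arXiv preprint, 2019.

\bibitem[Li1]{Lin} X. Lin, \emph{On nonexistence of semi-orthogonal
decompositions in algebraic geometry}, arXiv:2107.09564.

\bibitem[Li2]{Lin2} X. Lin, \emph{Some remarks of Hochschild homology and
semi-orthogonal decompositions}, arXiv:2112.10312.

\bibitem[LZ]{LZ} X. Lin, S. Zhang, \emph{Functorial height and Orlov's
rationality conjecture}, arXiv:2611.23707.

\bibitem[LS]{LS} A. C. L\'opez Mart\'in, F. Sancho de Salas,
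\emph{Indecomposability of derived categories for arbitrary schemes},
arXiv:2301.06818.

\bibitem[Ok1]{Ok1} S. Okawa, \emph{Semi-orthogonal decomposability of the
derived category of a curve}, Adv. Math. 228 (2011), 2869--2873.

\bibitem[Ok2]{Ok2} S. Okawa, \emph{Semiorthogonal indecomposability of minimal
irregular surfaces}, arXiv:2304.14048.

\bibitem[Pi1]{P1} D. Pirozhkov, \emph{Admissible subcategories of del Pezzo
surfaces}, arXiv:2006.07643.

\bibitem[Pi2]{P2} D. Pirozhkov, \emph{Stably semiorthogonally indecomposable
varieties}, arXiv:2011.12743.

\bibitem[Pi3]{P3} D. Pirozhkov, \emph{On the support of admissible
subcategories}, arXiv:2605.28624.

\bibitem[Se]{Se} A. Seidenberg, \emph{Differential ideals in rings of finitely
generated type}, Amer. J. Math. 89 (1967), 22--42.

\bibitem[St]{St} J. Steenbrink, \emph{Mixed Hodge structure on the vanishing
cohomology}, in Real and complex singularities (Oslo, 1976), Sijthoff and
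Noordhoff, 1977, 525--563.

\end{thebibliography}
\end{document}
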